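\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,bm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{T1}{Theorem 1}
\newtheorem*{T2}{Theorem 2}
\newtheorem*{C3}{Corollary 3}
\newtheorem*{T4}{Theorem 4}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\bi{{\bm i}}\def\bk{{\bm k}}\def\bn{{\bm n}}\def\bv{{\bm v}}
\def\cB{\mathcal B}\def\cC{\mathcal C_{\bm i}}
\def\sB{\mathsf B}\def\sU{\mathsf U}\def\sT{\mathsf T}
\def\ft{\mathfrak t}\def\fs{\mathfrak s}

\begin{document}
\title{Demazure crystals and Schubert calculus on arbitrary string polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

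\begin{abstract}
Fujita found the faces of a string polytope that parametrize a Demazure crystal for one reduced word in type $A$ and one in type $C$. We find them for every semisimple group and every reduced word, in terms of trails in the fundamental modules of the Langlands dual group. We prove that each component of the semi-toric limit of a Richardson variety comes from exactly one pair of faces. This expresses Schubert classes and their products as sums of faces of any string polytope. In type $D$ we obtain an elementary rule in terms of reduced words.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Schubert calculus asks how the Schubert classes of a flag variety multiply. Following work of Kogan and Kogan--Miller \cite{KoM}, Kiritchenko--Smirnov--Timorin \cite{KST} moved this question onto the Gelfand--Tsetlin polytope. In type $A$, a Schubert class is a sum of reduced Kogan faces and also a sum of reduced dual Kogan faces, and products are obtained by intersecting faces of the two kinds. Fujita \cite{Fuj} recognized these faces as string parametrizations of Demazure and opposite Demazure crystals, and carried the theory over to the symplectic Gelfand--Tsetlin polytope. The present paper treats all string polytopes of all semisimple groups.

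Let $G$ be a simply-connected complex semisimple group with Borel subgroup $B$, Weyl group $W$, and Dynkin index set $I$. Write $X_w,X^w\subseteq G/B$ for the Schubert and opposite Schubert varieties, and $\cB_w(\lambda),\cB^w(\lambda)$ for the corresponding subsets of the crystal $\cB(\lambda)$. Let $P_+$ and $P_{++}$ be the sets of dominant and regular dominant weights, $R(w)$ the set of reduced words for $w$, and $N$ the length of the longest element $w_0$. A word $\bi=(i_1,\dots,i_N)\in R(w_0)$ determines a string parametrization $\Phi_\bi$, a string cone $\cC\subseteq\R^N$, and string polytopes $\Delta_\bi(\lambda)\subseteq\cC$.

Morier-Genoud \cite{Mor} proved that Caldero's toric degeneration \cite{Cal} takes a Richardson variety $X_w^u=X_w\cap X^u$ to a union of toric varieties, given by a union $\Delta_\bi(\lambda,X_w^u)$ of faces of $\Delta_\bi(\lambda)$. The problem is to say which faces occur. For $X^u$, Fujita \cite[Theorem 1]{Fuj} solved it in general: they are faces $F_\bk(\lambda)$ indexed by the set $R(\bi,u)$ of reduced subwords of $\bi$ for $u$. For $X_w$, he solved it for one word in type $A$ and one word in types $B$ and $C$ \cite[Theorems 2, 3 and Remark 6.9]{Fuj}. Fujita--Nishiyama \cite{FN} later gave a pipe model and a mitosis rule for the same type $C$ word. An extension to type $D$ is suggested in \cite{Kir}, and Monin--Smirnov \cite{MS} raise the possibility of using general string polytopes. We know of no earlier solution for a general word, even in type $A$.

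Our solution uses the trails of Berenstein--Zelevinsky \cite{BZ2}. A \emph{trail system} $\pi$ for $w$ consists of an $\bi$-trail from $\varpi_j^\vee$ to $w^{-1}\varpi_j^\vee$ in each fundamental module of the Langlands dual group. Each trail defines a linear form on $\R^N$, and the common zeros in $\cC$ of these $|I|$ forms make up a face $F_\pi$. We call $\pi$ \emph{reduced} if $\dim F_\pi=\ell(w)$, and write $RT(\bi,w)$ for the set of reduced trail systems.

\begin{T1}[see Theorems \ref{t:demazure} and \ref{t:pairs}]
For every $G$, $\bi\in R(w_0)$, $w\in W$, and $\lambda\in P_+$,
\[\Phi_\bi(\cB_w(\lambda))=\bigcup_{\pi\in RT(\bi,w)}F_\pi\cap\Delta_\bi(\lambda)\cap\Z^N.\]
The faces $F_\pi$, $\pi\in RT(\bi,w)$, are pairwise distinct.
\end{T1}

For the words studied in \cite{Fuj}, reduced trail systems are therefore in bijection with reduced pipe dreams and reduced skew pipe dreams. Naito--Sagaki \cite{NS} described Demazure crystals by Lusztig data. Combined with the transition maps of \cite{BZ2}, their result gives a piecewise-linear membership test in string coordinates. Theorem 1 gives linear equations for the faces and an index set for them.

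To multiply Schubert classes, one must also know that different pairs $(\bk,\pi)$ never give the same component. This is not automatic, because string polytopes are rarely simple.

\begin{T2}[see Theorem \ref{t:pairs}]
Let $u\le w$ and $\lambda\in P_{++}$. Every maximal face of $\Delta_\bi(\lambda,X_w^u)$ equals $F_\bk(\lambda)\cap F_\pi$ for exactly one pair $(\bk,\pi)\in R(\bi,u)\times RT(\bi,w)$. All other pairs meet in dimension less than $\ell(w)-\ell(u)$.
\end{T2}

For the type $A$ Gelfand--Tsetlin polytope, Kim \cite{Kim} described the limit of a Richardson variety by pairs of pipe dreams; see \cite{CEH} for an account and for a positroid analog. As in \cite{KST}, we compare cohomology classes with faces through their volume functions.

\begin{C3}[see Corollary \ref{c:product}]
For every $G$ and $\bi$, and for $u,v\in W$ with $u\le w_0v$,
\[[X^v]=\sum_{\pi\in RT(\bi,w_0v)}[F_\pi],\qquad [X^u]\cdot[X^v]=\sum_{\bk\in R(\bi,u)}\ \sum_{\pi\in RT(\bi,w_0v)}[F_\bk\cap F_\pi].\]
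\end{C3}

The product vanishes when $u\not\le w_0v$. Corollary 3 extends the formulas of \cite[Sect.\ 4]{KST} and \cite[Corollaries 6.15 and 6.16]{Fuj}, and it needs neither Minkowski additivity nor a small resolution. Like those formulas, it is not a positive rule for the individual structure constants.

In type $D$ the trails can be eliminated. For Littelmann's word $\bi_D$, we attach a word $\omega(F)$ to each face $F$ of the string cone by a local rule, and impose a local condition called admissibility.

\begin{T4}[see Theorem \ref{t:D}]
In type $D_n$, the faces $F_\pi$, $\pi\in RT(\bi_D,w)$, are exactly the admissible faces $F$ with $\omega(F)\in R(w_0w)$.
\end{T4}

The proofs take place in the flag variety of the dual group. To each face of $\Delta_\bi(\lambda)$ we attach a torus, and we show by Poisson geometry that it maps dominantly to a product of two open Richardson varieties. We use the geometric lifting of \cite{BZ2}, the geometric crystal operators of \cite{BK,Nak}, and the description of torus orbits of symplectic leaves in \cite{GY}. Poisson structures have been combined with tropicalization before, for other purposes, in \cite{ABHL}.

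\section{Crystal bases and string polytopes}

This section collects what we need about crystals. Fix $\bi\in R(w_0)$. Let $\alpha_i$ and $h_i$ be the simple roots and coroots, put $c_{i,j}=\langle\alpha_j,h_i\rangle$, and set
\[\sigma_k(a)=a_k+\sum_{l>k}c_{i_k,i_l}a_l\qquad(a\in\R^N).\]
By \cite[Sect.\ 1]{Lit}, the string cone $\cC\subseteq\R_{\ge0}^N$ is rational polyhedral, $\Lambda\coloneqq\cC\cap\Z^N$ equals $\Phi_\bi(\cB(\infty))$, and
\[\Delta_\bi(\lambda)=\{a\in\cC\mid\sigma_k(a)\le\langle\lambda,h_{i_k}\rangle\text{ for all }k\}.\]
For $\bk\subseteq\{1,\dots,N\}$, let $F_\bk(\lambda)$ be the face on which equality holds for all $k\in\bk$. Let $R(\bi,u)$ be the set of $\bk$ with $(i_k)_{k\in\bk}\in R(u)$. Put $\Lambda_w=\Phi_\bi(\cB_w(\infty))$, so that $\Lambda_e=\{0\}$, $\Lambda_{w_0}=\Lambda$, and
\begin{equation}\label{e:restrict}
\Phi_\bi(\cB_w(\lambda))=\Lambda_w\cap\Delta_\bi(\lambda).
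\end{equation}

\begin{prop}[{\cite{Kas,NZ}; see \cite[Propositions 2.7 and 2.14]{Fuj}}]\label{p:kas}
The Kashiwara embedding makes $\Lambda$ a crystal with the following properties.
\begin{enumerate}
\item If $\max\{\sigma_k(a)\mid i_k=i\}$ is positive, then $\tilde e_i$ lowers $a_p$ by $1$, where $p$ is the largest index attaining the maximum. Otherwise $\tilde e_i$ kills $a$.
\item Each $\Lambda_w$ is closed under the operators $\tilde e_i$. If $ws_i<w$, then $\Lambda_w=\bigcup_{k\ge0}\tilde f_i^k\Lambda_{ws_i}$.
\end{enumerate}
\end{prop}

Let $E_i\colon\Lambda\to\Lambda$ apply $\tilde e_i$ as often as possible. If $ws_i<w$, then by (2) we have $a\in\Lambda_w$ if and only if $E_ia\in\Lambda_{ws_i}$. Hence, for $(j_1,\dots,j_\ell)\in R(w)$,
\begin{equation}\label{e:test}
a\in\Lambda_w\iff E_{j_1}\cdots E_{j_\ell}a=(0,\dots,0).
\end{equation}

\begin{lem}\label{l:emax}
Put $m_k=\max(\{0\}\cup\{\sigma_l(a)\mid l>k,\ i_l=i\})$ for $0\le k\le N$. Then $(E_ia)_k=a_k-m_{k-1}+m_k$.
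\end{lem}

\begin{proof}
This is clear if $m_0=0$. Otherwise let $p$ be as in Proposition \ref{p:kas}, so that $m_p<m_{p-1}=m_0$. Among the $\sigma_k$ with $i_k=i$, the operator $\tilde e_i$ lowers $\sigma_p$ by $1$, lowers those with $k<p$ by $2$, and fixes the others. Thus it lowers $m_k$ by $1$ for $k<p$ and fixes $m_k$ for $k\ge p$. The vector $(a_k-m_{k-1}+m_k)_k$ is unchanged, and we conclude by induction on $m_0$.
\end{proof}

\begin{thm}[{\cite{Mor}; \cite[Theorem 3.3 and Corollary 4.6]{Fuj}}]\label{t:known}
Let $u\le w$ and $\lambda\in P_{++}$.
\begin{enumerate}
\item There is a union $\Delta_\bi(\lambda,X_w^u)$ of faces of $\Delta_\bi(\lambda)$ whose $m$-th dilate has the set of lattice points $\Phi_\bi(\cB_w(m\lambda)\cap\cB^u(m\lambda))$ for all $m\ge1$. The variety $X_w^u$, polarized by the line bundle $\mathcal L_\lambda$, degenerates flatly to the reduced union of the corresponding toric varieties.
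\item $\Delta_\bi(\lambda,X^u)=\bigcup_{\bk\in R(\bi,u)}F_\bk(\lambda)$.
\end{enumerate}
\end{thm}

A flat limit of an irreducible projective variety is equidimensional and has the same degree. So all maximal faces $H$ of $\Delta_\bi(\lambda,X_w^u)$ have dimension $d=\ell(w)-\ell(u)$, and
\begin{equation}\label{e:degree}
\frac1{d!}\int_{G/B}[X^u]\cdot[X_w]\cdot c_1(\mathcal L_\lambda)^d=\sum_H{\rm Vol}_d(H).
\end{equation}
Volumes are normalized by the lattice of integer vectors parallel to $H$.

\section{Trails and the dual flag variety}

Here we lift the test \eqref{e:test} to the dual group. Let $G^\vee$ be the simply-connected group with simple roots $h_i$ and simple coroots $\alpha_i$. Denote its maximal torus by $\sT$, its Borel subgroups by $\sB,\sB^-$, the unipotent radical of $\sB$ by $\sU$, and its Chevalley generators by $e_i,f_i$. Put $x_i(t)=\exp(te_i)$, $y_i(t)=\exp(tf_i)$, and $Y=G^\vee/\sB$. Let $Y^v$ be the closure of $\sB^-v\sB/\sB$.

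For a dominant weight $\mu$ of $G^\vee$, let $V_\mu$ be the irreducible module, and fix extremal vectors $\bv_{v\mu}$ for $v\in W$. Let $p_{v\mu}(g)$ be the coefficient of $\bv_{v\mu}$ in $g\bv_\mu$. Put $\rho=\sum_j\varpi_j^\vee$, and embed $Y$ in $\mathbb P(V_\rho)$. The \emph{Demazure product} of a word is the largest element of $W$ that has a reduced word among its subwords. We use three standard facts; see \cite{Lus,BZ1} for the last two.
\begin{enumerate}
\item[(F1)] The function $p_{v\rho}$ is a nonzero multiple of $\prod_jp_{v\varpi_j^\vee}$. It is not identically zero on $Y^{v'}$ if and only if $v'\le v$.
\item[(F2)] Let $(j_1,\dots,j_r)$ have Demazure product $v$. Then $y_{j_1}(\theta_1)\cdots y_{j_r}(\theta_r)$ can be rewritten as a product along any reduced word for $v$, with parameters that are subtraction-free rational functions of the $\theta_k$. It lies in $\sB v\sB$ when all $\theta_k>0$. The same holds for the $x_j$, with $\sB^-$ in place of $\sB$.
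\item[(F3)] If that word is reduced, then the value of $p_{v\mu}$ on the product is a nonzero constant times $\prod_k\theta_k^{\langle\alpha_{j_k},\,s_{j_{k+1}}\cdots s_{j_r}\mu\rangle}$.
\end{enumerate}

\begin{defi}[{see \cite[Sect.\ 2.2]{BZ2}}]
An \emph{$\bi$-trail} from $\mu$ to $\gamma$ is a vector $\bn\in\Z_{\ge0}^N$ such that $f_{i_N}^{n_N}\cdots f_{i_1}^{n_1}\bv_\mu$ is nonzero of weight $\gamma$. Its linear form is $d_\bn(a)=\sum_kd_k(\bn)a_k$, where
\[d_k(\bn)=\Big\langle\alpha_{i_k},\ \mu-\sum_{l<k}n_lh_{i_l}\Big\rangle-n_k.\]
\end{defi}

For fixed $\mu$, the map $\bn\mapsto d(\bn)$ is injective, since it is triangular.

\begin{defi}
A \emph{trail system} for $w$ is a family $\pi=(\bn^{(j)})_{j\in I}$, where $\bn^{(j)}$ is an $\bi$-trail from $\varpi_j^\vee$ to $w^{-1}\varpi_j^\vee$. Set
\[F_\pi=\{a\in\cC\mid d_{\bn^{(j)}}(a)=0\text{ for all }j\in I\}.\]
Let $T(\bi,w)$ be the set of trail systems for $w$, and $RT(\bi,w)$ the subset of those with $\dim F_\pi=\ell(w)$.
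\end{defi}

Let $z_i(q)$ be the image of $\left(\begin{smallmatrix}q&0\\1&q^{-1}\end{smallmatrix}\right)$ in the $i$-th $SL_2$ of $G^\vee$, and $\bar s_i$ the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then
\[z_i(q)=y_i(q^{-1})\,q^{\alpha_i}=x_i(q)\,\bar s_i\,x_i(q^{-1}).\]
For $q\in(\C^\times)^N$, put $Z(q)=z_{i_N}(q_N)\cdots z_{i_1}(q_1)$ and $S_k=q_k\prod_{l>k}q_l^{c_{i_k,i_l}}$. The exponent vector of $S_k$ is the form $\sigma_k$. The first expression for $z_i$ gives
\begin{gather}
Z(q)\sB=y_{i_N}(S_N^{-1})\cdots y_{i_1}(S_1^{-1})\sB,\label{e:chart}\\
Z(q)\bv_\mu=\sum_\bn q^{d(\bn)}f_{i_N}^{(n_N)}\cdots f_{i_1}^{(n_1)}\bv_\mu,\label{e:expand}
\end{gather}
where $\bn$ runs over all trails from $\mu$ and $f^{(n)}=f^n/n!$. The second expression shows that $Z(q)\in\sU\bar w_0\sU$. Hence $p_{w_0\mu}(Z(q))$ is a nonzero constant.

\begin{lem}[{cf.\ \cite{BK,Nak}}]\label{l:lift}
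Fix $i\in I$, and put $R_k=1+\sum_{l>k,\ i_l=i}S_l^{-1}$ and $q_k'=q_kR_{k-1}/R_k$. Then $x_i(1)Z(q)\in Z(q')\sU$.
\end{lem}

\begin{proof}
We have
\[x_i(s)z_i(q)=z_i(q+s)\,x_i\Big(\frac{s}{q(q+s)}\Big),\qquad x_i(s)z_j(q)=z_j(q)\,x_i(sq^{-c_{i,j}})\quad(j\ne i).\]
Move $x_i(1)$ to the right with these rules. By descending induction on $k$, its parameter $s$ on reaching $z_{i_k}(q_k)$ satisfies $s^{-1}=R_k\prod_{l>k}q_l^{c_{i,i_l}}$. Indeed, if $i_k=i$, this gives $q_k+s=q_k(1+S_k^{-1}R_k^{-1})=q_k'$, and the next value of $s^{-1}$ is $q_k^2s^{-1}R_{k-1}/R_k$. If $i_k\ne i$, then $R_{k-1}=R_k$ and the step is immediate.
\end{proof}

\begin{prop}\label{p:limit}
Every form $d_\bn$ is nonnegative on $\cC$; in particular, $F_\pi$ is a face of $\cC$. For $a\in\Lambda$ and $r\in\R_{>0}^N$, the limit
\[\xi(a,r)=\lim_{\epsilon\to0}Z(r_1\epsilon^{a_1},\dots,r_N\epsilon^{a_N})\bv_\rho\]
exists and is nonzero. If $(j_1,\dots,j_\ell)\in R(w)$ and $g=x_{j_1}(1)\cdots x_{j_\ell}(1)$, then $a\in\Lambda_w$ if and only if the coefficient of $\bv_\rho$ in $g\,\xi(a,r)$ is nonzero.
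\end{prop}

\begin{proof}
Consider the elements of $\R(\epsilon)$ with positive lowest coefficient. They are closed under sums, products and quotients, and the order of vanishing of a sum is the minimum of the orders. Suppose that the $q_k$ are such elements, with vector of orders $a$. Then $R_k$ has order $-m_k$, so $q'$ has vector of orders $E_ia$ by Lemma \ref{l:emax}. Starting from $q_k=r_k\epsilon^{a_k}$ and iterating Lemma \ref{l:lift}, we get
\[gZ(q)\bv_\mu=Z(q'')\bv_\mu,\qquad {\rm ord}(q'')=a''\coloneqq E_{j_1}\cdots E_{j_\ell}a.\]

First take $w=w_0$. Then $a''=0$, so $Z(q)\bv_\mu$ has no pole at $\epsilon=0$. This holds for all $r$, and the monomials $r^{d(\bn)}$ in \eqref{e:expand} are linearly independent. Therefore $d_\bn(a)\ge0$ for all $\bn$. The limit is nonzero because $p_{w_0\rho}(Z(q))$ is constant.

For general $w$, the coefficient of $\bv_\rho$ in $Z(q'')\bv_\rho$ is $\prod_kq_k''$. It is nonzero at $\epsilon=0$ if and only if $a''=0$. Now apply \eqref{e:test}.
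\end{proof}

\section{Faces and dual Richardson varieties}

In this section we map a torus attached to each face of $\Delta_\bi(\lambda)$ into $Y\times Y$. Fix $\lambda\in P_{++}$. It is an element of $\ft={\rm Lie}\,\sT$ and a cocharacter of the adjoint torus of $G^\vee$. We regard weights of $G^\vee$ as elements of $\ft$ by means of the Killing form.

For $X\in{\rm Lie}\,G^\vee$, let $\partial_X$ be the derivative along the left action of $\exp(sX)$. Choose root vectors with $(e_\beta,e_{-\beta})=1$, and write $D_\beta=\partial_{e_\beta}$. Put $\kappa(f,f')=\sum\partial_hf\,\partial_hf'$, summed over an orthonormal basis of $\ft$. Up to a scalar, the standard Poisson bracket on $Y$ is
\begin{equation}\label{e:bracket}
\{f,f'\}=\sum_{\beta>0}(D_\beta f\,D_{-\beta}f'-D_{-\beta}f\,D_\beta f').
\end{equation}
It is $\sT$-invariant, and it is the image of the standard Poisson--Lie structure on $G^\vee$.

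\begin{thm}[{\cite[Theorem 0.4]{GY}}]\label{t:GY}
The $\sT$-orbits of symplectic leaves of $Y$ are the open Richardson varieties $Y_{v,v'}=(\sB^-v\sB\cap\sB v'\sB)/\sB$ for $v\le v'$. They are smooth and irreducible of dimension $\ell(v')-\ell(v)$.
\end{thm}

Thus the tangent spaces of $Y_{v,v'}$ are spanned by Hamiltonian vectors and by the action of $\ft$.

Let $f$ be a function on $G^\vee/\sU$ and $f'$ a function on $Y$, both possibly defined only locally. The Casimir tensor annihilates $f\otimes f'$. Indeed, by its invariance we may compute with right derivatives, and then $e_\beta$ for $\beta>0$ kills both functions while $\ft$ kills $f'$. So the expression \eqref{e:bracket} satisfies
\begin{equation}\label{e:casimir}
\{f,f'\}=2\sum_{\beta>0}D_\beta f\,D_{-\beta}f'+\kappa(f,f')=-2\sum_{\beta>0}D_{-\beta}f\,D_\beta f'-\kappa(f,f').
\end{equation}
For weight reasons, if $\beta>0$, then $D_\beta p_{v\mu}$ vanishes on $\sB v\sB$ and $D_{-\beta}p_{v\mu}$ vanishes on $\sB^-v\sB$. We obtain the known relations (cf.\ \cite{Yak})
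\begin{equation}\label{e:normal}
\{\log p_{v\mu},f'\}=\partial_{v\mu}f'\ \text{ on }\sB v\sB,\qquad\{\log p_{v\mu},f'\}=-\partial_{v\mu}f'\ \text{ on }\sB^-v\sB.
\end{equation}

Let $\mathbb T$ be the torus with coordinates $\tau,q_1,\dots,q_N$. The characters $\tau$ and $t_k=\tau^{\langle\lambda,h_{i_k}\rangle}S_k^{-1}$ form another basis of its character lattice. Define $\psi_1,\psi_2\colon\mathbb T\to Y$ by
\[\psi_1=y_{i_N}(t_N)\cdots y_{i_1}(t_1)\sB,\qquad\psi_2=\tau^\lambda\psi_1=Z(q)\sB,\]
where the last equality is \eqref{e:chart}. Put
\[\fs=\{(h,h')\in\ft\times\ft\mid h'-h\in\C\lambda\}.\]
Let $(h,h+c\lambda)\in\fs$ act on $\mathbb T$ by the invariant derivation $\tau\mapsto c\tau$, $t_k\mapsto-\langle h,h_{i_k}\rangle t_k$. Then $(\psi_1,\psi_2)$ is $\fs$-equivariant.

\begin{lem}[{cf.\ \cite{KZ}}]\label{l:logcan}
There is a translation-invariant Poisson structure on $\mathbb T$ for which $\tau$ is central and $\psi_1,\psi_2$ are Poisson maps.
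\end{lem}

\begin{proof}
The group $\sT y_i(\C)$ is a Poisson subgroup of $G^\vee$. Its Poisson structure is invariant under left and right multiplication by $\sT$, and so is translation-invariant on the torus $\sT y_i(\C^\times)\simeq\sT\times\C^\times$. Multiplication
\[\sT y_{i_N}(\C^\times)\times\dots\times\sT y_{i_1}(\C^\times)\to Y\]
is a Poisson map. It is a surjective homomorphism onto the torus with coordinates $t_1,\dots,t_N$, followed by $\psi_1$. Push the Poisson structure forward along this homomorphism and declare $\tau$ central. Then $\psi_1$ is Poisson, and so is $\psi_2$ by $\sT$-invariance.
\end{proof}

Identify the character $\tau^mq^d$ with the affine function $a\mapsto m+\sum_kd_ka_k$. Let $A$ be the span of the characters that are nonnegative on $\Delta_\bi(\lambda)$. For a nonempty face $H$, let $O_H$ be the quotient torus of $\mathbb T$ whose characters are those vanishing on $H$. It has dimension $N-\dim H$, and it inherits an invariant Poisson structure and an action of $\fs$. Define
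\[{\rm res}_H\colon A\to\C[O_H]\]
by keeping the characters that vanish on $H$ and sending the others to $0$. This is an $\fs$-equivariant homomorphism of Poisson algebras, and ${\rm res}_H(\tau)=0$.

Since $t_k\in A$, the map $\psi_1$ pulls regular functions on $\sB^-\sB/\sB$ back to $A$. The coordinate ring of $\sB w_0\sB/\sB$ is generated by the coordinates of $V_\rho$ divided by $p_{w_0\rho}$. By \eqref{e:expand} and Proposition \ref{p:limit}, the map $\psi_2$ pulls these back to $A$ as well. Composing with ${\rm res}_H$, we obtain an $\fs$-equivariant morphism
\[\varphi_H\colon O_H\to(\sB^-\sB/\sB)\times(\sB w_0\sB/\sB).\]
Put $K(H)=\{k\mid H\subseteq F_{\{k\}}(\lambda)\}$. The first component of $\varphi_H$ is obtained from $\psi_1$ by omitting the factors with $k\notin K(H)$.

\begin{prop}\label{p:dominant}
There are unique $w_1,w_2\in W$ such that $\varphi_H$ maps a dense open subset of $O_H$ dominantly to $\mathcal R=Y_{e,w_1}\times Y_{w_2,w_0}$. Moreover, $w_1^{-1}$ is the Demazure product of $(i_k)_{k\in K(H)}$.
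\end{prop}

\begin{proof}
As $O_H$ is irreducible, exactly one product $\mathcal R$ of this form has a dense open preimage $O'$. The positive real points are Zariski dense, so (F2) identifies $w_1$. It remains to prove dominance.

Let $f$ and $f'$ be regular on the first and second open cells, respectively. By \eqref{e:casimir} and $\psi_2=\tau^\lambda\psi_1$,
\[\{\psi_1^*f,\psi_2^*f'\}=-2\sum_{\beta>0}\tau^{\langle\lambda,\beta\rangle}\psi_1^*(D_{-\beta}f)\,\psi_2^*(D_\beta f')-\sum_h\psi_1^*(\partial_hf)\,\psi_2^*(\partial_hf').\]
Since $\lambda$ is regular dominant, ${\rm res}_H$ kills the first sum. Hence $\varphi_H^*$ preserves brackets if we give $Y\times Y$ the bracket $\{\,,\}'$ that agrees with \eqref{e:bracket} on each factor and has the mixed term
\[\{f\otimes1,1\otimes f'\}'=-\sum_h\partial_hf\otimes\partial_hf'.\]

For a fundamental weight $\mu$, put $M_\mu=p_{w_1\mu}/p_\mu$ on the first factor and $M'_\mu=p_{w_2\mu}/p_{w_0\mu}$ on the second. Extend these multiplicatively to all integral weights. They are invertible near $\mathcal R$, and they are eigenfunctions of $\ft\times\ft$. By \eqref{e:normal}, at the points of $\mathcal R$ we have
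\begin{equation}\label{e:ham}
\{\log M_\mu,\cdot\}'=\partial_{(w_1\mu+\mu,\ \mu-w_1\mu)},\qquad\{\log M'_\nu,\cdot\}'=\partial_{(w_2\nu-w_0\nu,\ -w_2\nu-w_0\nu)}.
\end{equation}

For $o\in O'$, let $\mathcal D_o\subseteq T_oO_H$ be spanned by the Hamiltonian vectors and the action of $\fs$. Then $d\varphi_H(\mathcal D_o)$ contains all Hamiltonian vectors of $\{\,,\}'$ and all $\fs$-directions. The two components of the first vector in \eqref{e:ham} differ by $2w_1\mu$, and $\fs$ contains the diagonal. So $d\varphi_H(\mathcal D_o)$ contains all $(\ft\times\ft)$-directions. The mixed term involves only these directions, so $d\varphi_H(\mathcal D_o)$ also contains the Hamiltonian vectors of the product bracket. By Theorem \ref{t:GY},
\begin{equation}\label{e:span}
d\varphi_H(\mathcal D_o)=T_{\varphi_H(o)}\mathcal R.
\end{equation}
Thus $O'\to\mathcal R$ is a submersion.
\end{proof}

We keep the notation of this proof. By a \emph{monomial} we mean a nonzero scalar multiple of a character.

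\begin{lem}\label{l:monomial}
Suppose that $\dim O_H=\dim\mathcal R$. If $w_1\mu+w_2\nu\in\Q\lambda$, then $\varphi_H^*(M_\mu M'_\nu)$ is a monomial.
\end{lem}

\begin{proof}
Call this function $f$. By \eqref{e:ham} and the hypothesis, the Hamiltonian field of $\log(M_\mu M'_\nu)$ along $\mathcal R$ is $\partial_s$ for some $s\in\fs$. So the derivation $\{\log f,\cdot\}-\partial_s$ of $\C(O_H)$ vanishes on $\varphi_H^*\C(\mathcal R)$. The field extension is finite, and hence the derivation is zero.

It follows that $\{\log\chi,\log f\}=-\partial_s\log\chi$ is constant for each character $\chi$. The derivatives of $\log f$ along $\fs$ are constant too. By \eqref{e:span} and the equality of dimensions, the invariant vector fields $\{\log\chi,\cdot\}$ and those of $\fs$ span the Lie algebra of $O_H$. Thus $f$ is an eigenfunction of the torus $O_H$, that is, a monomial.
\end{proof}

\begin{prop}\label{p:unique}
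Suppose that $\dim O_H=\dim\mathcal R$. Then the word $(i_k)_{k\in K(H)}$ is reduced. For each $j\in I$, there is exactly one trail $\bn$ from $\varpi_j^\vee$ to $w_2\varpi_j^\vee$ such that $d_\bn$ vanishes on $H$.
\end{prop}

\begin{proof}
Write the first component of $\varphi_H$ as $y_{j_1}(\theta_1)\cdots y_{j_r}(\theta_r)\sB$, where the $\theta$'s are the independent characters $t_k$, $k\in K(H)$, in decreasing order of $k$. Choose an integral weight $\mu$ with $w_1\mu\in\Q_{>0}\lambda$. Then $\mu$ is regular, and $\varphi_H^*M_\mu$ is a monomial by Lemma \ref{l:monomial}.

Assume that $(j_1,\dots,j_r)$ is not reduced. Take the smallest $m$ such that $(j_m,\dots,j_r)$ and $(j_{m+1},\dots,j_r)$ have the same Demazure product. This product has a reduced word beginning with $j_m$. Rewrite the last $r-m$ factors along that word by (F2), and merge the first new factor with $y_{j_m}(\theta_m)$. The result is a factorization along a reduced word for $w_1$. Its $m$-th parameter is $\theta_m+\eta$, where $\eta\ne0$, and neither $\eta$ nor any other parameter involves $\theta_m$. By (F3),
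\[\varphi_H^*M_\mu=(\theta_m+\eta)^b\cdot(\text{a function independent of }\theta_m).\]
Here $b$ is the pairing of $\mu$ with a coroot of $G^\vee$, so $b\ne0$. This is not a monomial, a contradiction.

The word is therefore reduced, and by (F3) the function $\varphi_H^*M_\mu$ is a monomial for every $\mu$. Apply Lemma \ref{l:monomial} with $\nu=\varpi_j^\vee$ and $\mu=-w_1^{-1}w_2\nu$. It shows that $\varphi_H^*M'_\nu$ is a monomial. By \eqref{e:expand}, this function is a combination, with nonzero coefficients, of the distinct characters $q^{d(\bn)}$ for the trails $\bn$ in the statement. So there is exactly one such trail.
\end{proof}

\section{Demazure crystals and products of Schubert classes}

We can now prove Theorems 1 and 2 and Corollary 3.

\begin{prop}\label{p:key}
Let $a\in\Lambda$. The Zariski closure of $\{[\xi(a,r)]\mid r\in\R_{>0}^N\}$ is $Y^{v(a)}$ for some $v(a)\in W$. For $w\in W$, the following are equivalent:
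\[{\rm(i)}\ a\in\Lambda_w;\qquad{\rm(ii)}\ v(a)\le w^{-1};\qquad{\rm(iii)}\ a\in F_\pi\text{ for some }\pi\in T(\bi,w).\]
If $\lambda\in P_{++}$ and a positive multiple of $a$ lies in the relative interior of a face $H$ of $\Delta_\bi(\lambda)$, then $v(a)$ is the element $w_2$ attached to $H$.
\end{prop}

\begin{proof}
Such a face $H$ exists, because $\Delta_\bi(\lambda)$ and $\cC$ agree near the origin. A form $d_\bn$ vanishes on $H$ if and only if $d_\bn(a)=0$. Hence $[\xi(a,r)]$ is the second component of $\varphi_H$ at the image of $(\tau,q)=(1,r)$. These images are dense in $O_H$. By Proposition \ref{p:dominant}, the closure in question is $\overline{Y_{w_2,w_0}}=Y^{w_2}$.

By Proposition \ref{p:limit}, condition (i) holds if and only if $p_\rho(g\,\cdot)$ is not identically zero on $Y^{w_2}$. Now $g\in\sB^-w\sB^-$, the function $p_\rho$ is a left $\sB^-$-eigenfunction, and $Y^{w_2}$ is $\sB^-$-stable. So (i) says that $p_{w^{-1}\rho}$ is not identically zero on $Y^{w_2}$. By (F1) this is (ii). Also by (F1), it says that no $p_{w^{-1}\varpi_j^\vee}$ vanishes at all the points $[\xi(a,r)]$. By \eqref{e:expand} and the independence of the monomials $r^{d(\bn)}$, this is (iii).
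\end{proof}

\begin{thm}\label{t:demazure}
For $w\in W$ and $\lambda\in P_+$,
\[\Phi_\bi(\cB_w(\infty))=\bigcup_{\pi\in RT(\bi,w)}F_\pi\cap\Z^N,\qquad\Phi_\bi(\cB_w(\lambda))=\bigcup_{\pi\in RT(\bi,w)}F_\pi\cap\Delta_\bi(\lambda)\cap\Z^N.\]
Both equalities remain true with $T(\bi,w)$ in place of $RT(\bi,w)$.
\end{thm}

\begin{proof}
For $T(\bi,w)$, they follow from Proposition \ref{p:key} and \eqref{e:restrict}. Comparing rational points gives
\[\Delta_\bi(\lambda,X_w)=\bigcup_{\pi\in T(\bi,w)}F_\pi\cap\Delta_\bi(\lambda)\qquad(\lambda\in P_{++}).\]
All maximal faces of this union have dimension $\ell(w)$. Since $\Delta_\bi(\lambda)$ and $\cC$ agree near the origin, the maximal members of $\{F_\pi\}_{\pi\in T(\bi,w)}$ are exactly those of dimension $\ell(w)$.
\end{proof}

\begin{ex}
Let $G=Sp_4(\C)$ with $\alpha_1$ long, and $\bi=(1,2,1,2)$. The cone is given by $a_1\ge0$ and $a_2\ge a_3\ge a_4\ge0$. For $w=s_2s_1$, the trails from $\varpi_1^\vee$ are $(1,0,0,0)$ and $(0,0,1,0)$, with forms $a_2-a_3+a_4$ and $a_1+a_4$. The only trail from $\varpi_2^\vee$ is $(0,1,2,0)$, with form $a_4$. Both systems are reduced, and their faces are $\{a_2=a_3,\ a_4=0\}$ and $\{a_1=a_4=0\}$. For $w=s_1s_2$ there are six systems. Only one is reduced, and its face is $\{a_3=a_4=0\}$. This agrees with the skew pipe dreams in \cite[Example 6.6]{Fuj}.
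\end{ex}

\begin{thm}\label{t:pairs}
Let $u\le w$, $\lambda\in P_{++}$, and $d=\ell(w)-\ell(u)$. For $(\bk,\pi)\in R(\bi,u)\times RT(\bi,w)$, the face $F_\bk(\lambda)\cap F_\pi$ has dimension at most $d$. The pairs for which it has dimension $d$ correspond bijectively to the maximal faces of $\Delta_\bi(\lambda,X_w^u)$. In particular, the faces $F_\pi$, $\pi\in RT(\bi,w)$, are distinct.
\end{thm}

\begin{proof}
By Theorems \ref{t:known} and \ref{t:demazure}, the union of the faces $F_\bk(\lambda)\cap F_\pi$ is $\Delta_\bi(\lambda,X_w^u)$, which is pure of dimension $d$. It remains to show that a $d$-dimensional face $H=F_\bk(\lambda)\cap F_\pi$ determines $(\bk,\pi)$.

Let $w_1,w_2$ be attached to $H$. Since $\bk\subseteq K(H)$, we have $u\le w_1^{-1}$. By Proposition \ref{p:key}, we have $w_2\le w^{-1}$. Proposition \ref{p:dominant} now gives
\[N-d=\dim O_H\ge\dim\mathcal R=\ell(w_1)+N-\ell(w_2)\ge N-d.\]
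Hence $w_1=u^{-1}$, $w_2=w^{-1}$, and Proposition \ref{p:unique} applies. It shows that $K(H)\in R(\bi,u)$, so that $\bk=K(H)$, and that $\pi$ is the only trail system for $w$ whose forms vanish on $H$. The last assertion is the case $u=e$.
\end{proof}

We identify a class $\zeta\in H^{2(N-d)}(G/B;\Z)$ with the function
\[\lambda\longmapsto\frac1{d!}\int_{G/B}\zeta\cdot c_1(\mathcal L_\lambda)^d\qquad(\lambda\in P_{++}).\]
This loses no information, by Poincar\'e duality and because $H^*(G/B;\Q)$ is generated in degree two. In an identity involving such a class, $[F]$ denotes the function $\lambda\mapsto{\rm Vol}_d(F\cap\Delta_\bi(\lambda))$; faces of dimension less than $d$ contribute zero. This extends the convention of \cite[Sect.\ 2]{KST}, whose module of faces embeds into the space of functions of $\lambda$ by taking volumes.

\begin{cor}\label{c:product}
For $u,v\in W$ with $u\le w_0v$,
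\[[X^u]\cdot[X^v]=\sum_{\bk\in R(\bi,u)}\ \sum_{\pi\in RT(\bi,w_0v)}[F_\bk\cap F_\pi].\]
In particular, $[X^v]=\sum_{\pi\in RT(\bi,w_0v)}[F_\pi]$.
\end{cor}

\begin{proof}
We have $[X^v]=[X_{w_0v}]$. Combine \eqref{e:degree} with Theorem \ref{t:pairs} for $w=w_0v$.
\end{proof}

\section{Orthogonal Kogan faces and Demazure crystals of type $D$}

We finish by making the faces $F_\pi$ explicit in type $D_n$, $n\ge3$. Take $I=\{-1,1,2,\dots,n-1\}$, with $h_{-1}=\varepsilon_2+\varepsilon_1$ and $h_i=\varepsilon_{i+1}-\varepsilon_i$ for $i\ge1$. Let $\iota$ be the diagram automorphism exchanging $1$ and $-1$. The word $\bi_D$ is the concatenation, for $j=1,\dots,n-1$, of the blocks
\[(j,j-1,\dots,2,-1,1,2,\dots,j),\]
the first block being $(-1,1)$. Within block $j$, denote the coordinates by $a_{-j},\dots,a_{-1},a_1,\dots,a_j$, and put $a_{j+1}=0$. For $i\in I$, define
\[\delta_i^+=a_i-a_{|i|+1}\quad(|i|\le j),\qquad\delta_i^-=a_{-|i|-1}-a_{-i}\quad(|i|<j).\]
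By \cite[Sect.\ 7]{Lit}, the string cone is given by the inequalities $\delta_i^\pm\ge0$ for all blocks. For $j\ge2$, the forms of block $j$ satisfy exactly one linear relation,
\begin{equation}\label{e:diamond}
\delta_1^+-\delta_1^-=\delta_{-1}^+-\delta_{-1}^-.
\end{equation}
So, unlike the cones treated in \cite{Fuj}, this cone is not simplicial.

\begin{defi}
Let $F$ be a face of the string cone, and fix a block $j$. A letter $i$ is \emph{marked $+$} if $\delta_i^+$ vanishes on $F$, and \emph{marked $-$} if $\delta_i^-$ does. It may carry both marks. For $3\le i\le j$, the \emph{marks below $i$} are the marks of $i-1$. The marks below $2$ are those of $1$ and $-1$ together. Form a subword $\omega_j(F)$ of the block as follows.
\begin{itemize}
\item Delete all unmarked letters, and keep the marked letters among $\pm1$.
\item For a marked letter $i\ge2$, keep both copies if both signs occur below $i$. Keep only the second copy if only $-$ occurs below $i$. Otherwise keep only the first copy.
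\end{itemize}
Let $\omega(F)$ be the concatenation of the words $\iota^{n-1-j}\omega_j(F)$ for $j=1,\dots,n-1$. We call $F$ \emph{admissible} if, in every block, each letter with both signs below it is marked. An admissible face with $\omega(F)$ reduced is a \emph{reduced orthogonal Kogan face}.
\end{defi}

Index the $q$'s of block $j$ like the $a$'s. Let $\Gamma_i^\pm$ be the monomial with exponent $\delta_i^\pm$, and put $\Gamma_i^-=0$ when $|i|=j$. Set $\chi_i=\Gamma_i^++\Gamma_i^-$, and $\theta_i^\pm=\chi_i\Gamma_{i-1}^\pm/\chi_{i-1}$ for $2\le i\le j$. Define
\[\eta_j=x_j(\theta_j^-)\cdots x_2(\theta_2^-)\,x_1(\chi_1)x_{-1}(\chi_{-1})\,x_2(\theta_2^+)\cdots x_j(\theta_j^+).\]

\begin{lem}\label{l:D}
We have $Z(q)\sB=\eta_{n-1}\,\iota(\eta_{n-2})\cdots\iota^{n-2}(\eta_1)\,w_0\sB$.
\end{lem}

\begin{proof}
Write $Z(q)=Z_{n-1}\cdots Z_1$ according to the blocks. Then $Z_1\in\eta_1\bar s_1\bar s_{-1}\sU$. For $j\ge2$, work in the subgroup of type $D_{j+1}$ and its vector representation. Choose a weight basis in which all entries of the $e_i$ and $f_i$ are $0$ or $1$. Let $\mathsf N$ be the unipotent radical of the stabilizer of the highest weight line, and $\mathsf N^-$ its opposite.

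The product $m\in W$ of block $j$ changes the signs of $\varepsilon_1$ and $\varepsilon_{j+1}$. Its lift $\bar m$ conjugates $\mathsf N$ to $\mathsf N^-$, and $x_i(t)$ to $x_{\iota(i)}(t)$ for $|i|<j$. Since $Z_j\in\sU\bar m\sU$, we can write $Z_j\in\eta\,\bar m\,\mathsf N$ with $\eta\in\sU$. We claim that $\eta=\eta_j$.

As $Z_j\in\sB^-$, we have $\eta\in\sB^-m\sB^-=\mathsf N^-m\sB^-$. The element $\eta_j$ lies in this double coset as well. A point of $\mathsf N^-m\sB^-/\sB^-$ is determined by the image of the lowest weight line, and $\sU\cap\sB^-$ is trivial. So it suffices to check that
\[Z_j\bv_{\varepsilon_{j+1}}=\eta_j\bv_{-\varepsilon_{j+1}}.\]
Applying the factors of $Z_j$ one at a time gives the following coefficients, where $1\le i\le j$:
\[\begin{array}{c|cccc}\text{weight}&-\varepsilon_{j+1}&-\varepsilon_i&\varepsilon_1&\varepsilon_{i+1}\\\hline\text{coefficient}&1&q_i&q_{-1}&q_{-i}\chi_i\end{array}\]
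The vector $\eta_j\bv_{-\varepsilon_{j+1}}$ has the same coefficients, by the identities
\[\theta_j^+\cdots\theta_{i+1}^+=q_i/\chi_i,\quad\theta_i^++\theta_i^-=\chi_i,\quad q_1\chi_{-1}=q_{-1}\chi_1,\quad q_{-(i-1)}\chi_{i-1}\theta_i^-=q_{-i}\chi_i.\]
This proves the claim. Since $Z_{j-1}\cdots Z_1$ normalizes $\mathsf N$, the lemma follows by induction on $j$.
\end{proof}

\begin{thm}\label{t:D}
Let $w\in W$. A lattice point in the relative interior of a face $F$ belongs to $\Phi_{\bi_D}(\cB_w(\infty))$ if and only if $\omega(F)$ contains a reduced word for $w_0w$. The faces $F_\pi$, $\pi\in RT(\bi_D,w)$, are exactly the reduced orthogonal Kogan faces with $\omega(F)\in R(w_0w)$.
\end{thm}

\begin{proof}
Let $a$ be such a lattice point. Substitute $q_k=r_k\epsilon^{a_k}$ in $\eta_j$, and let $\epsilon\to0$. All parameters have nonnegative limits, and the limit of $\chi_i$ is positive exactly when $i$ is marked. For $i\ge2$, we have $\theta_i^++\theta_i^-=\chi_i$, and $\theta_i^+/\theta_i^-$ has order $(\delta_{i-1}^+-\delta_{i-1}^-)(a)$.

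Let $i\ge2$ be marked. If some sign occurs below $i$, then $\theta_i^\pm$ has a positive limit exactly when $\pm$ occurs below $i$; for $i=2$ this uses \eqref{e:diamond}. If no sign occurs below $i$, then $x_i$ commutes with all surviving factors between its two copies, and we merge these copies at the position of $\theta_i^+$. So the limit of $\eta_j$ is a product with positive parameters along the reverse of $\omega_j(F)$.

Let $v$ be the Demazure product of $\omega(F)$. By Lemma \ref{l:D} and (F2), every point $[\xi(a,r)]$ lies in $\sB^-v^{-1}w_0\sB/\sB$. Thus $v(a)=v^{-1}w_0$. By Proposition \ref{p:key}, we have $a\in\Lambda_w$ if and only if $w_0w\le v$. This is the first assertion.

The contribution of a block to ${\rm codim}\,F$ is the number of marked letters plus the number of letters with both signs below them. This is clear for the independent forms $\delta_i^\pm$ with $i\ge2$. It is also clear for the letters $\pm1$ if at most one sign occurs on them. If both signs occur, then by \eqref{e:diamond} either just one of these letters is marked and it gives two independent equations, or all four forms vanish and give three. Hence the length of $\omega(F)$ is at most ${\rm codim}\,F$, with equality exactly when $F$ is admissible.

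By Theorem \ref{t:demazure} and the first assertion, the faces $F_\pi$ with $\pi$ reduced are those with $w_0w\le v$ and ${\rm codim}\,F=\ell(w_0w)$. For such a face,
\[\ell(w_0w)\le\ell(v)\le\text{length of }\omega(F)\le{\rm codim}\,F=\ell(w_0w).\]
So $F$ is admissible and $\omega(F)\in R(w_0w)$. The converse is immediate.
\end{proof}

By Corollary \ref{c:product}, the class $[X^v]$ in type $D_n$ is thus the sum of the reduced orthogonal Kogan faces $F$ with $\omega(F)\in R(v)$.

\begin{ex}
Let $n=3$, so that $\bi_D=(-1,1,2,-1,1,2)$, and let $w=s_2s_1$. The two faces are
\[\{(0,0,s,0,t,0)\mid s\ge t\ge0\}\quad\text{and}\quad\{(0,s,t,0,t,0)\mid s,t\ge0\}.\]
Their words are $(1,-1,2,-1)$ and $(1,2,-1,2)$, and both are reduced words for $w_0w$.
\end{ex}

\begin{thebibliography}{ABHL}
\bibitem[ABHL]{ABHL} A. Alekseev, A. Berenstein, B. Hoffman, and Y. Li, Poisson structures and potentials, in \emph{Lie Groups, Geometry, and Representation Theory}, Progr. Math. 326, 2018, 1--40.
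\bibitem[BK]{BK} A. Berenstein and D. Kazhdan, Geometric and unipotent crystals, Geom. Funct. Anal., Special Volume (2000), 188--236.
\bibitem[BZ1]{BZ1} A. Berenstein and A. Zelevinsky, Total positivity in Schubert varieties, Comment. Math. Helv. 72 (1997), 128--166.
\bibitem[BZ2]{BZ2} A. Berenstein and A. Zelevinsky, Tensor product multiplicities, canonical bases and totally positive varieties, Invent. Math. 143 (2001), 77--128.
\bibitem[Cal]{Cal} P. Caldero, Toric degenerations of Schubert varieties, Transform. Groups 7 (2002), 51--60.
\bibitem[CEH]{CEH} C. Chang, P. Enugandla, and J. Hlavinka, Fence complexes and toric degenerations of positroid varieties, arXiv:2606.12815.
\bibitem[Fuj]{Fuj} N. Fujita, Schubert calculus from polyhedral parametrizations of Demazure crystals, Adv. Math. 397 (2022), 108201; arXiv:2008.04599.
\bibitem[FN]{FN} N. Fujita and Y. Nishiyama, Combinatorics of semi-toric degenerations of Schubert varieties in type C, arXiv:2306.14485.
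\bibitem[GY]{GY} K. R. Goodearl and M. Yakimov, Poisson structures on affine spaces and flag varieties. II, Trans. Amer. Math. Soc. 361 (2009), 5753--5780.
\bibitem[Kas]{Kas} M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, Duke Math. J. 71 (1993), 839--858.
\bibitem[Kim]{Kim} G. Kim, \emph{Richardson varieties in a toric degeneration of the flag variety}, Ph.D. thesis, University of Michigan, 2015.
\bibitem[Kir]{Kir} V. Kiritchenko, Simple geometric mitosis, arXiv:2301.00225.
\bibitem[KST]{KST} V. Kiritchenko, E. Smirnov, and V. Timorin, Schubert calculus and Gelfand--Zetlin polytopes, Russian Math. Surveys 67 (2012), 685--719.
\bibitem[KoM]{KoM} M. Kogan and E. Miller, Toric degeneration of Schubert varieties and Gelfand--Tsetlin polytopes, Adv. Math. 193 (2005), 1--17.
\bibitem[KZ]{KZ} M. Kogan and A. Zelevinsky, On symplectic leaves and integrable systems in standard complex semisimple Poisson--Lie groups, Int. Math. Res. Not. (2002), 1685--1702.
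\bibitem[Lit]{Lit} P. Littelmann, Cones, crystals, and patterns, Transform. Groups 3 (1998), 145--179.
\bibitem[Lus]{Lus} G. Lusztig, Total positivity in reductive groups, in \emph{Lie Theory and Geometry}, Progr. Math. 123, 1994, 531--568.
\bibitem[MS]{MS} L. Monin and E. Smirnov, Polyhedral models for K-theory of toric and flag varieties, arXiv:2606.07142.
\bibitem[Mor]{Mor} S. Morier-Genoud, Geometric lifting of the canonical basis and semitoric degenerations of Richardson varieties, Trans. Amer. Math. Soc. 360 (2008), 215--235.
\bibitem[NS]{NS} S. Naito and D. Sagaki, Mirkovi\'c--Vilonen polytopes lying in a Demazure crystal and an opposite Demazure crystal, Adv. Math. 221 (2009), 1804--1842.
\bibitem[Nak]{Nak} T. Nakashima, Geometric crystals on Schubert varieties, J. Geom. Phys. 53 (2005), 197--225.
\bibitem[NZ]{NZ} T. Nakashima and A. Zelevinsky, Polyhedral realizations of crystal bases for quantized Kac--Moody algebras, Adv. Math. 131 (1997), 253--278.
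\bibitem[Yak]{Yak} M. Yakimov, Strata of prime ideals of De Concini--Kac--Procesi algebras and Poisson geometry, arXiv:1103.3451.
\end{thebibliography}
\end{document}
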